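\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\X}{\mathfrak X}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\R}{\mathbb R}
\newcommand{\divo}{\operatorname{div}_H}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,dx}

\begin{document}
\title[A short proof of Heisenberg gradient regularity]{A short proof of gradient regularity for elliptic equations in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mingione, Zatorska-Goldstein and Zhong on the H\"older continuity of the Euclidean gradient of solutions to non-degenerate equations of $p$-Laplacean type in the Heisenberg group. We show that the difference of two bounded solutions satisfies a Caccioppoli inequality with no weight in it, and apply this to a solution and its left translates. The argument uses neither second derivatives nor approximation, and it works for every $p\ge2$ in every Carnot group. In the Heisenberg group we also recover the explicit a priori estimates, and the Lipschitz bound in the degenerate case, for $2\le p\le4$.
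\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega$ be a bounded open subset of the Heisenberg group $\Hn$, $n\ge1$. We study weak solutions $u\in HW^{1,p}(\Omega)$ of
\begin{equation}\label{eq}
\divo a(\X u)=\sum_{i=1}^{2n}X_ia_i(\X u)=0,
\end{equation}
where $\X u=(X_1u,\dots,X_{2n}u)$ is the horizontal gradient. We assume that $a\in C^1(\R^{2n},\R^{2n})$ and that, for all $z,\xi\in\R^{2n}$,
\begin{gather}
|Da(z)|(\mu^2+|z|^2)^{\frac12}+|a(z)|\le L(\mu^2+|z|^2)^{\frac{p-1}2},\label{growth}\\
\langle Da(z)\xi,\xi\rangle\ge\nu(\mu^2+|z|^2)^{\frac{p-2}2}|\xi|^2.\label{ell}
\end{gather}
Here $0<\nu\le1\le L$, $0\le\mu\le1$ and $p\ge2$. The matrix $Da$ need not be symmetric. The model is $a(z)=(\mu^2+|z|^2)^{(p-2)/2}z$, and the equation is called non-degenerate when $\mu>0$.

\subsection{Gradient regularity}
For $p=2$ the H\"older continuity of the gradient is due to Capogna \cite{Ca1,Ca2}. For $p>2$, Domokos \cite{D} proved that the vertical derivative $Tu$ is locally in $L^p$ if $p<4$, and Manfredi \& Mingione \cite{MM} obtained H\"older continuity of the gradient under an additional bound on $p$ depending on $n$. Mingione \& Zatorska-Goldstein \& Zhong \cite{MZZ} removed that bound. Their main theorem, \cite[Theorem 1.1]{MZZ}, is the case $2\le p<4$ of the following statement.

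\begin{theorem}[The non-degenerate case]\label{main}
Assume \eqref{growth}--\eqref{ell} with $\mu>0$ and $2\le p<\infty$. Then every weak solution $u\in HW^{1,p}(\Omega)$ of \eqref{eq} has a locally H\"older continuous Euclidean gradient $Du$.
\end{theorem}

Zhong \cite{Z} later went beyond $p<4$, and also treated the H\"older continuity of $\X u$ when $\mu=0$. See \cite{MZ,CCLO} for further developments and \cite{CCZ2} for a survey.

The purpose of this paper is to give a simpler proof of Theorem \ref{main}. It occupies Sections \ref{sec:cacc} and \ref{sec:nondeg}. With a little more work we also obtain the quantitative results of \cite[Theorems 1.2 and 1.3]{MZZ}, here including $p=4$. Below, $Q=2n+2$ and all balls are Carnot--Carath\'eodory balls.

\begin{theorem}[Non-degenerate estimates]\label{main2}
In the setting of Theorem \ref{main}, let $2\le p\le4$, $B_R\subset\Omega$ and $1<q<\infty$. Then
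\begin{align}
\sup_{B_{R/2}}|\X u|&\le c\Big(\fint_{B_R}(\mu+|\X u|)^p\dx\Big)^{\frac1p},\label{estX}\\
\Big(\fint_{B_{R/2}}|Tu|^q\dx\Big)^{\frac1q}&\le\frac{\tilde c}R\Big(\fint_{B_R}(\mu+|\X u|)^p\dx\Big)^{\frac1p},\label{estTq}\\
\sup_{B_{R/2}}R|Tu|&\le c\,\mu^{\frac{Q(2-p)}4}\Big(\fint_{B_R}(\mu+|\X u|)^p\dx\Big)^{\frac1p+\frac{Q(p-2)}{4p}},\label{estT}
\end{align}
with $c\equiv c(n,p,L/\nu)$ and $\tilde c\equiv\tilde c(n,p,L/\nu,q)$.
\end{theorem}

\begin{theorem}[The degenerate case]\label{main3}
Assume \eqref{growth}--\eqref{ell} with $\mu=0$ and $2\le p\le4$, and let $u\in HW^{1,p}(\Omega)$ be a weak solution of \eqref{eq}. Then $\X u$ is locally bounded, $Tu\in L^q_{\loc}(\Omega)$ for all $q<\infty$, and \eqref{estX}--\eqref{estTq} hold with $\mu=0$.
\end{theorem}

\subsection{Technical approach, and earlier ideas}
The proofs cited above differentiate \eqref{eq} along the fields $X_i$. This produces commutator terms containing $Tu$, and most of the work goes into controlling them. In \cite{MZZ} this is done by a bootstrap alternating between $\X u$ and $Tu$. In \cite{Z} it is done by combining a horizontal, a vertical and a mixed Caccioppoli inequality, after which Moser's iteration applies. For $p\le4$ the shortest argument we know is the stationary case of that of Capogna \& Citti \& Zhong \cite{CCZ}, where an interpolation inequality replaces the mixed estimate. These last two arguments give a priori estimates. They must be completed by an existence theory for more regular solutions (Hilbert--Haar theory or Riemannian approximation), and Theorem \ref{main} then follows from Capogna's theorem.

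Our proof of Theorem \ref{main} needs none of these steps. It rests on the following fact, proved in Lemma \ref{key} by testing the equations twice. If $\mu>0$, $u$ and $v$ are bounded solutions and $f=(u-v-k)_+$, then for every cut-off function $\eta$
\[
\int|\X(\eta^pf)|^2\dx\le C(1+\|\X\eta\|_\infty)^p\int\eta^pf^2\dx .
\]
The weight $(\mu+|\X u|+|\X v|)^{p-2}$ that one expects on the right has disappeared. The price is the exponent $p$ in place of $2$ on $\|\X\eta\|_\infty$, and this is harmless in De Giorgi's proof of local boundedness. We take for $v$ a left translate of $u$, which is an exact solution, so no commutator terms arise. The only regularity results we quote are the local boundedness of $u$ and the De Giorgi--Nash--Moser theorem for linear equations.

Several ingredients come from earlier work. Testing with a bounded solution times a square is a classical device \cite{LU}. It appears in \cite[Lemma 6.2]{MZZ}, with the square of a truncation of $\eta Tu$, and that lemma is the closest precedent for Lemma \ref{key}. As far as we know, its use to remove the weight for differences of solutions is new. Left translations and right-invariant derivatives are familiar tools; see the Hilbert--Haar theory in \cite{Z,DM1}, and \cite{Ga}. Estimating $Tu$ by integrating $T=[X_1,X_{n+1}]$ by parts is done in \cite{MZZ,CCZ,CCZ2}, and Lemma \ref{vert} below is the argument of \cite[Section 4]{CCZ}. The iteration on shrinking balls in Lemma \ref{point} is in the manner of Kilpel\"ainen \& Mal\'y \cite{KM}.

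Section \ref{sec:prel} collects standard material. After the proof of Theorem \ref{main}, we prove Theorem \ref{main2} in Section \ref{sec:est} and Theorem \ref{main3} in Section \ref{sec:deg}. Section \ref{sec:carnot} extends Theorem \ref{main} to all Carnot groups. We do not revisit the Calder\'on--Zygmund theory that \cite{MZZ} derives from \eqref{estX}.

\section{Notation, preliminaries}\label{sec:prel}

\subsection{Conventions}
Dividing $a$ by $\nu$, we assume $\nu=1$. Constants $c$ depend only on $n,p,L/\nu$, unless further dependence is indicated. A \emph{cut-off function in $U$} is a function $0\le\eta\le1$ with compact support in $U$ which is Lipschitz for the Carnot--Carath\'eodory distance $d$. For concentric balls $B_s\subset B_t$ there is a cut-off function in $B_t$ with $\eta=1$ on $B_s$ and $|\X\eta|\le2/(t-s)$.

\subsection{The Heisenberg group}
We write points of $\Hn=\R^{2n+1}$ as $x=(x',t)$ with $x'=(x_1,\dots,x_{2n})$. The group law and the dilations are
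\[
(x',t)(y',s)=\Big(x'+y',\,t+s+\tfrac12\sum_{i=1}^n(x_iy_{n+i}-x_{n+i}y_i)\Big),\qquad \delta_r(x',t)=(rx',r^2t).
\]
The left-invariant fields are
\[
X_i=\partial_{x_i}-\tfrac12x_{n+i}\partial_t,\qquad X_{n+i}=\partial_{x_{n+i}}+\tfrac12x_i\partial_t,\qquad T=\partial_t=[X_i,X_{n+i}],
\]
for $1\le i\le n$. Lebesgue measure is invariant under translations, the distance $d$ is left-invariant, and $|B_r|=c(n)r^Q$. Locally, $d(x,y)\le C|x-y|^{1/2}$.

The space $HW^{1,p}(\Omega)$ consists of the $u\in L^p(\Omega)$ with $\X u\in L^p(\Omega)$, and $HW^{1,p}_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in it. A weak solution of \eqref{eq} satisfies $\int\langle a(\X u),\X\varphi\rangle\dx=0$ for all $\varphi\in HW^{1,p}_0(\Omega)$. Integrating $T=[X_1,X_{n+1}]$ by parts, we see that the distribution $Tu$ satisfies
\begin{equation}\label{comm}
|\langle Tu,\varphi\rangle|=\Big|\int(X_1u\,X_{n+1}\varphi-X_{n+1}u\,X_1\varphi)\dx\Big|\le\int|\X u||\X\varphi|\dx
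\end{equation}
for $\varphi\in C_c^\infty(\Omega)$.

Let $e_1,\dots,e_{2n+1}$ be the standard basis. The flows $x\mapsto(he_i)x$ consist of left translations, and their generators are the right-invariant fields
\begin{equation}\label{right}
Z_i=X_i+x_{n+i}T,\qquad Z_{n+i}=X_{n+i}-x_iT\quad(1\le i\le n),\qquad Z_{2n+1}=T.
\end{equation}
They form a smooth frame on $\R^{2n+1}$. Since $\X$ commutes with left translations, a left translate of a solution of \eqref{eq} is a solution.

\subsection{The vector field}
For $z_1,z_2\in\R^{2n}$ we have
\[
a(z_1)-a(z_2)=A(z_1,z_2)(z_1-z_2),\qquad A(z_1,z_2):=\int_0^1Da(sz_1+(1-s)z_2)\,ds.
\]
On a quarter of this segment the argument of $Da$ has length at least $\frac12\max\{|z_1|,|z_2|\}$. So \eqref{growth}--\eqref{ell} give, with $H=\mu+|z_1|+|z_2|$,
\begin{equation}\label{A}
|A(z_1,z_2)|\le cH^{p-2},\qquad\langle A(z_1,z_2)\xi,\xi\rangle\ge c^{-1}H^{p-2}|\xi|^2.
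\end{equation}
Together with $|a(0)|\le L\mu^{p-1}$, this implies
\begin{equation}\label{mon}
\langle a(z_1)-a(z_2),z_1-z_2\rangle\ge c^{-1}|z_1-z_2|^p,\qquad\langle a(z),z\rangle\ge c^{-1}|z|^p-c\mu^p.
\end{equation}

\subsection{Quoted results}
The Sobolev inequality $\|f\|_{2Q/(Q-2)}\le c\|\X f\|_2$, see \cite{CDG}, and H\"older's inequality give
\begin{equation}\label{sob}
\int f^2\dx\le c\,|\{f\ne0\}|^{2/Q}\int|\X f|^2\dx
\end{equation}
for compactly supported $f\in HW^{1,2}(\Hn)$. The next theorem is part of the De Giorgi--Nash--Moser theory for H\"ormander vector fields \cite{CDG,Lu}.

\begin{theorem}\label{dgnm}
\textup{(i)} Under \eqref{growth}--\eqref{ell}, weak solutions of \eqref{eq} are locally bounded.

\textup{(ii)} Let $A(x)$ be a measurable matrix with $|A|\le\Lambda$ and $\langle A\xi,\xi\rangle\ge\Lambda^{-1}|\xi|^2$. If $w\in HW^{1,2}(B_r)$ is a bounded weak solution of $\divo(A\X w)=0$, then
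\[
|w(x)-w(y)|\le C\|w\|_{L^\infty(B_r)}\big(d(x,y)/r\big)^\alpha\qquad\text{for }x,y\in B_{r/2},
\]
where $C$ and $\alpha>0$ depend only on $n$ and $\Lambda$.
\end{theorem}

We also use two elementary lemmas \cite[Lemmas 7.1 and 6.1]{G}.

\begin{lemma}\label{fast}
Let $N,\gamma>0$ and $b>1$. If $0\le Y_{j+1}\le Nb^jY_j^{1+\gamma}$ for $j\ge0$, and $0\le Y_0\le N^{-1/\gamma}b^{-1/\gamma^2}$, then $Y_j\to0$.
\end{lemma}

\begin{lemma}\label{absorb}
Let $\Phi\ge0$ be bounded on $[r_1,r_2]$, and suppose that $\Phi(s)\le\frac12\Phi(t)+N(t-s)^{-\gamma}$ for $r_1\le s<t\le r_2$, where $N,\gamma>0$. Then $\Phi(r_1)\le c(\gamma)N(r_2-r_1)^{-\gamma}$.
\end{lemma}

\section{A Caccioppoli type inequality without weight}\label{sec:cacc}

\begin{lemma}\label{key}
Assume \eqref{growth}--\eqref{ell} with $\mu>0$ and $p\ge2$. Let $u,v\in HW^{1,p}(U)$ be weak solutions of \eqref{eq} in an open set $U$, with $|u|,|v|\le K$. Let $k\in\R$ and $f=(u-v-k)_+$. Then, for every cut-off function $\eta$ in $U$,
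\begin{equation}\label{keyineq}
\int|\X(\eta^pf)|^2\dx\le C(1+\|\X\eta\|_\infty)^p\int\eta^pf^2\dx,
\end{equation}
where $C\equiv C(n,p,L/\nu,\mu,K)$.
\end{lemma}

\begin{proof}
Set
\[
H=\mu+|\X u|+|\X v|,\qquad\phi=\eta^pf,\qquad E=\int H^{p-2}|\X\phi|^2\dx,\qquad\lambda=\|\X\eta\|_\infty.
\]
The function $\phi$ is bounded and belongs to $HW^{1,p}_0(U)$. Hence $E$ and $\int H^p\phi^2\dx$ are finite, and both test functions below are admissible.

The difference $u-v$ solves $\divo(A\X(u-v))=0$ with $A=A(\X u,\X v)$. Test this equation with $\zeta^2f$, where $\zeta$ is a cut-off function in $U$. We get
\[
\int\zeta^2\langle A\X f,\X f\rangle\dx=-2\int\zeta f\langle A\X f,\X\zeta\rangle\dx.
\]
By \eqref{A} and Young's inequality we obtain the usual weighted estimate
\begin{equation}\label{cacc}
\int H^{p-2}|\X(\zeta f)|^2\dx\le c\int H^{p-2}f^2|\X\zeta|^2\dx.
\end{equation}

Next, test the equation for $u$ with $u\phi^2$. By \eqref{mon} and \eqref{growth},
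\[
\int|\X u|^p\phi^2\dx\le cK\int H^{p-1}\phi|\X\phi|\dx+c\mu^p\int\phi^2\dx.
\]
The same holds for $v$. Adding the two inequalities and using Young's inequality, we find
\begin{equation}\label{hardy}
\int H^p\phi^2\dx\le cK^2E+c\mu^p\int\phi^2\dx.
\end{equation}

Now take $\zeta=\eta^p$ in \eqref{cacc}. For every $\eps\in(0,1)$,
\[
\lambda^2H^{p-2}\eta^{2p-2}=(H^p\eta^{2p})^{\frac{p-2}p}(\lambda^p\eta^p)^{\frac2p}\le\eps H^p\eta^{2p}+c(\eps)\lambda^p\eta^p.
\]
Therefore, by \eqref{hardy} and $\mu\le1$,
\[
E\le c\eps\int H^p\phi^2\dx+c(\eps)\lambda^p\int\eta^pf^2\dx\le c\eps K^2E+c(\eps)(1+\lambda^p)\int\eta^pf^2\dx.
\]
Choose $\eps$ with $c\eps K^2\le\frac12$ and absorb the first term. Since $E\ge\mu^{p-2}\int|\X\phi|^2\dx$, this proves \eqref{keyineq}.
\end{proof}

De Giorgi's argument turns such an inequality into a pointwise bound.

\begin{lemma}\label{dg}
Let $w\in HW^{1,2}(B_R)$ and $\Lambda\ge1$. Suppose that
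\[
\int|\X(\eta^p(w-k)_+)|^2\dx\le\Lambda(1+\|\X\eta\|_\infty)^p\int_{\supp\eta}(w-k)_+^2\dx
\]
for all $k\ge0$ and all cut-off functions $\eta$ in $B_R$. Then $w\le c(n,p,R)\Lambda^{Q/4}\|w\|_{L^2(B_R)}$ almost everywhere in $B_{R/2}$.
\end{lemma}

\begin{proof}
For $k>0$ let $k_j=k(1-2^{-j})$, $r_j=R(1+2^{-j})/2$ and $Y_j=\int_{B_{r_j}}(w-k_j)_+^2\dx$. Take a cut-off function $\eta$ in $B_{r_j}$ with $\eta=1$ on $B_{r_{j+1}}$ and $|\X\eta|\le2^{j+3}/R$. The set where $\eta^p(w-k_{j+1})_+\ne0$ has measure at most $4^{j+1}k^{-2}Y_j$. So \eqref{sob} and the hypothesis give
\[
Y_{j+1}\le c(n,p,R)\,\Lambda k^{-4/Q}\,2^{(p+4/Q)j}\,Y_j^{1+2/Q}.
\]
By Lemma \ref{fast}, $Y_j\to0$ whenever $k\ge c(n,p,R)\Lambda^{Q/4}Y_0^{1/2}$. For such $k$ we have $w\le k$ in $B_{R/2}$.
\end{proof}

\section{Non-degenerate equations}\label{sec:nondeg}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $B_{4R}=B(x_0,4R)\Subset\Omega$ with $R\le1$. By Theorem \ref{dgnm}(i), $u$ is bounded in $B_{4R}$. For $1\le i\le2n+1$ and $h>0$ put
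\[
u_{i,h}(x)=u((he_i)x),\qquad w_{i,h}=\frac{u_{i,h}-u}h.
\]
We take $h$ so small that $d((se_i)x_0,x_0)<R/4$ for $0\le s\le h$. Then $u_{i,h}$ is a solution in $B_{3R}$, bounded independently of $h$. In the sense of distributions,
\begin{equation}\label{avg}
w_{i,h}(x)=\int_0^1(Z_iu)((she_i)x)\,ds,\qquad w_{i,h}\to Z_iu\quad\text{as }h\to0.
\end{equation}
In this proof the constants $C$ may depend on $u$, $\mu$ and the ball, but not on $h$.

Apply Lemma \ref{key} to $u_{i,h}$ and $u$, in both orders and at level $hk$, and divide by $h^2$. For every cut-off function $\eta$ in $B_{3R}$ and every $k\ge0$ we get
\begin{equation}\label{quot}
\int|\X(\eta^pf)|^2\dx\le C(1+\|\X\eta\|_\infty)^p\int\eta^pf^2\dx,\qquad f=(\pm w_{i,h}-k)_+.
\end{equation}
Adding the two inequalities with $k=0$ shows that \eqref{quot} also holds for $f=w_{i,h}$.

\emph{Step 1: The quotients are bounded in $L^2$.} Let $w=w_{2n+1,h}$. By \eqref{avg} and \eqref{comm},
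\[
\Big|\int w\varphi\dx\Big|\le\|\X u\|_{L^2(B_{4R})}\|\X\varphi\|_{L^2}
\]
for $\varphi\in C_c^\infty(B_{3R})$, and by density for $\varphi\in HW^{1,2}_0(B_{3R})$. Take $\varphi=\eta^pw$, with $\eta=1$ on $B_{2R}$. Then \eqref{quot} yields
\[
\int\eta^pw^2\dx\le C\Big(\int\eta^pw^2\dx\Big)^{1/2}.
\]
So $\|w\|_{L^2(B_{2R})}\le C$, and hence $Tu\in L^2(B_{2R})$. By \eqref{right}, every $Z_iu$ belongs to $L^2(B_{2R})$, and \eqref{avg} gives
\begin{equation}\label{L2}
\|w_{i,h}\|_{L^2(B_R)}\le C\qquad\text{for all }i.
\end{equation}

\emph{Step 2: The quotients are bounded in $L^\infty$.} By \eqref{quot}, \eqref{L2} and Lemma \ref{dg}, we have $|w_{i,h}|\le C$ in $B_{R/2}$. Letting $h\to0$, we see that every $Z_iu$ is bounded in $B_{R/2}$. Hence so is $\X u$.

\emph{Step 3: H\"older continuity.} The quotient $w_{i,h}$ solves
\begin{equation}\label{linh}
\divo\big(A(\X u_{i,h},\X u)\,\X w_{i,h}\big)=0.
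\end{equation}
By Step 2, \eqref{A} and $\mu>0$, the coefficients are bounded and uniformly elliptic in $B_{R/4}$, independently of $h$. Theorem \ref{dgnm}(ii) gives
\[
|w_{i,h}(x)-w_{i,h}(y)|\le Cd(x,y)^\alpha\le C|x-y|^{\alpha/2}\qquad\text{for }x,y\in B_{R/8}.
\]
By the Arzel\`a--Ascoli theorem and \eqref{avg}, the functions $Z_iu$ are H\"older continuous in $B_{R/8}$. As the $Z_i$ form a smooth frame, so is $Du$.
\end{proof}

The proof also yields the linearized equation, which we need for the a priori estimates.

\begin{prop}\label{lin}
In the setting of Theorem \ref{main}, each function $W=Z_iu$ belongs to $HW^{1,2}_{\loc}(\Omega)$ and is a weak solution of
\begin{equation}\label{lineq}
\divo\big(Da(\X u)\X W\big)=0.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{quot} and \eqref{L2}, $\X w_{i,h}$ is bounded in $L^2(B_{R/2})$, so it converges weakly there to $\X Z_iu$. Since $\X u$ and $Da$ are continuous, the coefficients in \eqref{linh} converge uniformly to $Da(\X u)$ in $B_{R/2}$. Let $h\to0$ in \eqref{linh}.
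\end{proof}

\section{A priori estimates}\label{sec:est}

In this section $\mu>0$, $2\le p\le4$ and $H=\mu+|\X u|$. By Theorem \ref{main}, $H$ and $Tu$ are continuous. If $B(y,r)\subset\Omega$ and $H\le M$ in this ball, then
\begin{equation}\label{scale}
\tilde u(x)=\frac{u(y\,\delta_rx)}{Mr}
\end{equation}
solves \eqref{eq} in $B_1=B(0,1)$ with the vector field $M^{1-p}a(Mz)$. This field satisfies \eqref{growth}--\eqref{ell} with $\mu/M$ in place of $\mu$. Moreover $\X\tilde u(x)=M^{-1}\X u(y\,\delta_rx)$ and $T\tilde u(x)=rM^{-1}Tu(y\,\delta_rx)$. So we first consider solutions in $B_1$ with
\begin{equation}\label{norm}
H\le1\quad\text{in }B_1.
\end{equation}

\subsection{The vertical derivative}

\begin{lemma}\label{vert}
Under \eqref{norm}, $\|Tu\|_{L^q(B_{1/2})}\le c(q)$ for every $q<\infty$.
\end{lemma}

\begin{proof}
We may assume $q\ge2$. Write $\tau=Tu$, and test equation \eqref{lineq} for $\tau$ with $\zeta^2|\tau|^{q-2}\tau$, where $\zeta$ is a cut-off function in $B_1$. Young's inequality and $H^{p-2}\le1$ give
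\begin{equation}\label{caccT}
\int H^{p-2}\zeta^2|\tau|^{q-2}|\X\tau|^2\dx\le c\int|\X\zeta|^2|\tau|^q\dx.
\end{equation}
Fix a cut-off function $\eta$ in $B_1$ with $\eta=1$ on $B_{1/2}$ and $|\X\eta|\le4$, and let $I=\int\eta^q|\tau|^q\dx$. By density, \eqref{comm} applies to $\varphi=\eta^q|\tau|^{q-2}\tau$. With the Cauchy--Schwarz inequality it gives
\[
I\le c(q)\Big(\int H^2\eta^{q+2}|\tau|^{q-2}|\X\tau|^2\dx\Big)^{\frac12}\Big(\int_{B_1}|\eta\tau|^{q-2}\dx\Big)^{\frac12}+c(q)\int_{B_1}|\eta\tau|^{q-1}\dx.
\]
Since $H\le1$ and $p\le4$, we have $H^2\le H^{p-2}$; this is the only use of $p\le4$. So the first integral is at most $c(q)I$, by \eqref{caccT} with $\zeta=\eta^{(q+2)/2}$. H\"older's inequality for the other two integrals now gives $I\le c(q)I^{1-1/q}$, that is, $I\le c(q)$.
\end{proof}

\subsection{The horizontal gradient}
Near the origin, a horizontal derivative differs little from a right-invariant one. This lets us use \eqref{lineq} in place of an equation for $X_iu$.

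\begin{lemma}\label{point}
There is $\sigma\equiv\sigma(n,p,L/\nu)>0$ such that \eqref{norm} and $\fint_{B_1}H^p\dx\le\sigma^p$ imply $H(0)\le\frac12$.
\end{lemma}

\begin{proof}
Choose a unit vector $\xi\in\R^{2n}$ such that $v=\langle\X u,\xi\rangle$ satisfies $v(0)=|\X u(0)|$. By \eqref{right} and Proposition \ref{lin}, the function $\sum_{i=1}^{2n}\xi_iZ_iu=v+\psi$ solves \eqref{lineq}, where
\[
\psi=\ell\,Tu,\qquad\ell(x)=\sum_{i=1}^n(\xi_ix_{n+i}-\xi_{n+i}x_i).
\]
Note that $|\X\ell|=1$, and that $|\ell|\le r$ in $B_r$. Let $r\le\frac14$. By \eqref{caccT} with $q=2$, H\"older's inequality, and Lemma \ref{vert} with $q=2Q$,
\begin{equation}\label{psi}
\int_{B_r}H^{p-2}|\X\psi|^2\dx\le c\int_{B_{2r}}|Tu|^2\dx\le cr^{Q-1}.
\end{equation}

Let $k\ge\frac18$ and $f=(v-k)_+$. Take a cut-off function $\eta$ in $B_r$ with $\eta=1$ on $B_{r/2}$ and $|\X\eta|\le4/r$. Testing the equation for $v+\psi$ with $\eta^2f$ and using Young's inequality, we get
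\[
\int H^{p-2}|\X(\eta f)|^2\dx\le c\int H^{p-2}\big(f^2|\X\eta|^2+\eta^2|\X\psi|^2\big)\dx.
\]
On $\{f>0\}$ we have $\frac18\le H\le1$. Hence \eqref{sob} and \eqref{psi} give
\begin{equation}\label{step}
\fint_{B_{r/2}}(v-k)_+^2\dx\le c\Big(\frac{|B_r\cap\{v>k\}|}{|B_r|}\Big)^{2/Q}\Big(\fint_{B_r}(v-k)_+^2\dx+r\Big).
\end{equation}

For $\rho\in(0,\frac14]$ to be chosen, set
\[
r_j=2^{-j}\rho,\qquad k_j=\tfrac14-\tfrac182^{-j/2},\qquad Y_j=2^j\fint_{B_{r_j}}(v-k_j)_+^2\dx.
\]
Chebyshev's inequality gives $|B_{r_j}\cap\{v>k_{j+1}\}|\le cY_j|B_{r_j}|$. So \eqref{step} with $r=r_j$ and $k=k_{j+1}$ becomes
\[
Y_{j+1}\le c_*Y_j^{2/Q}(Y_j+\rho),\qquad c_*\equiv c_*(n,p,L/\nu).
\]
Fix $\rho$ with $2c_*\rho^{2/Q}\le1$. Then $Y_j\le\rho$ implies $Y_{j+1}\le\rho$. With $\sigma=\rho^{(Q+1)/2}$ we have $Y_0\le\rho^{-Q}\fint_{B_1}H^2\dx\le\rho$, so $Y_j\le\rho$ for all $j$. Thus $\fint_{B_{r_j}}(v-\frac14)_+^2\dx\to0$, and $v(0)\le\frac14$ by continuity. Finally $\mu\le\sigma\le\frac14$, so $H(0)\le\frac12$.
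\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $B(y,r)\Subset\Omega$. Apply Lemma \ref{point} to the function \eqref{scale}, with $M$ the larger of $\sup_{B(y,r)}H$ and $\sigma^{-1}(\fint_{B(y,r)}H^p\dx)^{1/p}$. We obtain
\[
H(y)\le\frac M2\le\frac12\sup_{B(y,r)}H+cr^{-Q/p}\|H\|_{L^p(B(y,r))}.
\]
For $R/2\le s<t\le3R/4$, take $y\in B_s$ and $r=t-s$ to get
\[
\sup_{B_s}H\le\frac12\sup_{B_t}H+c(t-s)^{-Q/p}\|H\|_{L^p(B_R)}.
\]
Lemma \ref{absorb} now gives \eqref{estX}.

Next let $y\in B_{R/2}$. By \eqref{estX} in $B(y,R/2)$, we have $H\le M:=c(\fint_{B_R}H^p\dx)^{1/p}$ in $B(y,R/4)$. Define $\tilde u$ by \eqref{scale} with this $M$ and $r=R/4$. Lemma \ref{vert} gives
\[
\Big(\fint_{B(y,R/8)}|Tu|^q\dx\Big)^{1/q}\le\frac{c(q)M}R,
\]
and \eqref{estTq} follows by covering $B_{R/2}$ with $c(n)$ such balls.

Finally, $T\tilde u$ solves a linear equation whose weight $(\mu/M+|\X\tilde u|)^{p-2}$ lies between $(\mu/M)^{p-2}$ and $1$. Testing as for \eqref{cacc}, with $\zeta=\eta^p$, shows that $\pm T\tilde u$ satisfy the hypothesis of Lemma \ref{dg} in $B_{1/2}$ with $\Lambda=c(M/\mu)^{p-2}$. Since $\|T\tilde u\|_{L^2(B_{1/2})}\le c$ by Lemma \ref{vert}, we conclude that
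\[
\frac{R}{4M}|Tu(y)|=|T\tilde u(0)|\le c\Big(\frac M\mu\Big)^{Q(p-2)/4},
\]
which is \eqref{estT}.
\end{proof}

\section{The degenerate case}\label{sec:deg}

\begin{proof}[Proof of Theorem \ref{main3}]
If $p=2$, then $a$ satisfies \eqref{growth}--\eqref{ell} for every $\mu\in(0,1]$, with $2L$ in place of $L$, and we let $\mu\to0$ in \eqref{estX}--\eqref{estTq}.

For $p>2$ we use the same approximation as \cite[Section 9]{MZZ}. For $\eps\in(0,1]$, the field $a_\eps(z)=a(z)+\eps^{p-2}z$ satisfies \eqref{growth}--\eqref{ell} with $\mu=\eps$ and with constants independent of $\eps$. By \eqref{mon} and the Browder--Minty theorem there is a solution $u_\eps\in u+HW^{1,p}_0(B_R)$ of $\divo a_\eps(\X u_\eps)=0$. Testing both equations with $u_\eps-u$, we get
\begin{align*}
c^{-1}\int_{B_R}|\X u_\eps-\X u|^p\dx&\le\int_{B_R}\langle a_\eps(\X u_\eps)-a_\eps(\X u),\X u_\eps-\X u\rangle\dx\\
&=-\eps^{p-2}\int_{B_R}\langle\X u,\X u_\eps-\X u\rangle\dx.
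\end{align*}
By H\"older's inequality, $\X u_\eps\to\X u$ in $L^p(B_R)$. By \eqref{comm}, $Tu_\eps\to Tu$ as distributions. Now apply \eqref{estX}--\eqref{estTq} to $u_\eps$ and let $\eps\to0$. The right-hand sides converge, and the left-hand sides are weakly lower semicontinuous.
\end{proof}

\section{More groups}\label{sec:carnot}

Let $\mathbb G$ be a Carnot group of step $\kappa\ge2$, written in exponential coordinates. Let $\X=(X_1,\dots,X_m)$ be a left-invariant basis of its first layer, and let $Q$ be its homogeneous dimension. Gradient regularity for $p>2$ is known in step two \cite{CM}, in groups admitting Hilbert--Haar coordinates \cite{DM1}, and in general for a range of $p$ depending on $\kappa$ and $Q$ \cite{DM2}. We have not found the following statement in the literature.

\begin{theorem}
Theorem \ref{main} holds in $\mathbb G$, for vector fields $a\colon\R^m\to\R^m$ satisfying \eqref{growth}--\eqref{ell} with $\mu>0$ and any $p\ge2$.
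\end{theorem}

\begin{proof}
Inequality \eqref{sob} and Theorem \ref{dgnm} hold in $\mathbb G$ \cite{CDG,Lu}. The generators $Z_i$ of the flows $x\mapsto(he_i)x$ again form a smooth frame, and locally $d(x,y)\le C|x-y|^{1/\kappa}$. So Sections \ref{sec:cacc} and \ref{sec:nondeg} carry over, except for Step 1, which used \eqref{comm} and \eqref{right}. We give another proof of \eqref{L2}.

Fix $0\le\theta\in C_c^\infty(B(0,1))$ with $\int\theta\,dy=1$, and put $f^\eps(x)=\int f(x\,\delta_\eps y)\theta(y)\,dy$. Let $w=w_{i,h}$, $R\le s<t\le2R$ and $0<\eps\le(t-s)/2$. Each point $\delta_\eps y$ with $y\in B(0,1)$ is joined to the origin by a horizontal curve of length less than $\eps$, and right translations preserve the measure. Integrating along these curves and then using \eqref{quot}, we find
\[
\|w-w^\eps\|_{L^2(B_s)}\le\eps\|\X w\|_{L^2(B_{s+\eps})}\le C_1\eps(t-s)^{-p/2}\|w\|_{L^2(B_t)},
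\]
where we may take $C_1\ge1$. This mollification commutes with left translations, so $w^\eps(x)=(u^\eps((he_i)x)-u^\eps(x))/h$. Since $u$ is bounded, differentiating
\[
u^\eps(x)=\eps^{-Q}\int u(y)\,\theta\big(\delta_{1/\eps}(x^{-1}y)\big)\,dy
\]
gives $|Du^\eps|\le C\eps^{-\kappa}$ in $B_{3R}$. Hence $|w^\eps|\le C\eps^{-\kappa}$ in $B_{2R}$. The choice $\eps=(t-s)^{p/2}/(2C_1)$ is admissible because $t-s\le1$, and it gives
\[
\|w\|_{L^2(B_s)}\le\tfrac12\|w\|_{L^2(B_t)}+C(t-s)^{-\kappa p/2}.
\]
Lemma \ref{absorb} yields \eqref{L2}.
\end{proof}

\end{document}
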